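\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=magenta,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\spn}{\operatorname{span}_{\mathbb C}}

\begin{document}
\title[Explicit domains with finite dimensional $p$-Bergman spaces]
{Explicit Strongly Pseudoconvex Domains with Finite Dimensional $p$-Bergman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhat, Ganguly and Nandi proved that, for $n\ge2$ and $p>2$, every positive
integer is the dimension of $A^p(D)$ for some finite-volume domain
$D\subset\C^n$ with real-analytic strongly pseudoconvex boundary. We give a
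short, self-contained proof of their full theorem. The domain is defined by an
explicit infinite product, and its $p$-Bergman space is computed from one
estimate for Laurent coefficients and the identity theorem. The same argument
gives a finite basis of $A^s(D)$ for every $s>2$. As a consequence, the Bergman
projection of $D$ is bounded on $L^s(D)$ only for $s=2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Given a domain $\Omega\subset\C^n$ and an exponent $0<p<\infty$, we write
\[
A^p(\Omega)=\OO(\Omega)\cap L^p(\Omega)
\]
for the $p$-Bergman space with respect to Lebesgue measure, and
$H^\infty(\Omega)$ for the space of bounded holomorphic functions. We are
concerned with domains for which $0<\dim A^p(\Omega)<\infty$.

For $p=2$, Wiegerinck \cite{W} showed that such domains exist in $\C^2$ but not
in $\C$. His examples are not pseudoconvex. Pseudoconvex examples were excluded
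among Reinhardt domains by Engli\v{s} \cite{E}, among complete Hartogs domains
over $\C$ by Jucha \cite{J}, and among balanced domains in $\C^2$ by
Pflug--Zwonek \cite{PZ}. Yuan \cite{Y} has recently found pseudoconvex examples
in every dimension $n\ge2$.

Other exponents were considered by Bhat--Nandi \cite{BN1}. For $p>2$,
Bhat--Ganguly--Nandi \cite{BGN} realized every positive dimension on a domain
with real-analytic strongly pseudoconvex boundary. Bhat--Nandi \cite{BN2} then
constructed pseudoconvex balanced examples for $p>4$, with prescribed dimension
for $p\ge8$. To our knowledge, the construction in \cite{BGN} is the only
earlier one that covers all $p>2$ and has a strongly pseudoconvex boundary.

\subsection{Main Results}
We give a simpler proof of Theorems 1.1 and 1.2 of \cite{BGN}. In each of the
two statements below, the last sentence is new and the rest is their result.

\begin{theorem}\label{th:hartogs}
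Fix integers $n\ge2$, $m\ge1$ and a real number $p>2$. Some pseudoconvex
Hartogs domain $\Omega\subset\C^n$, with base coordinate $z$, has finite volume,
carries a smooth strictly plurisubharmonic exhaustion, and satisfies
\[
A^s(\Omega)=\spn\{z^k:k\in\Z_{\ge0},\ sk<pm\}\qquad(p\le s<\infty).
\]
This space has dimension $\lceil pm/s\rceil$, and for $s=p$ it has the basis
$1,z,\dots,z^{m-1}$. Also, $H^\infty(\Omega)=\C$ and $\dim A^s(\Omega)=\infty$
for $0<s\le2$. In addition, $\dim A^s(\Omega)<\infty$ for every $s>2$.
\end{theorem}

As in \cite{BGN}, the base of $\Omega$ is the plane with the origin and a
sequence of punctures tending to it removed. The main task is to show that if
$\sum_\nu f_\nu(z)w^\nu$ belongs to $A^p(\Omega)$, then $f_\nu=0$ for
$\nu\ne0$. The weight in \cite{BGN} allows $f_\nu$ to have infinitely many
poles, so zeros must be counted against poles. This takes a triangular array of
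integer parts with recursively chosen multiplicities, a limiting argument to
place the punctures, and a Jensen formula on thin annuli
\cite[Lemmas 2.2--2.4 and Proposition 2.7]{BGN}.

We use a different weight, given by \eqref{eq:W}, for which none of these steps
is needed. It allows each $f_\nu$ only finitely many poles, so that $f_\nu$
turns out to be holomorphic at the origin. For $\nu\ne0$ it also forces $f_\nu$
to vanish along a sequence tending to the origin. The identity theorem finishes
the argument.

A volume-preserving change of coordinates then gives the second theorem.

\begin{theorem}\label{th:spc}
Fix integers $n\ge2$, $m\ge1$ and a real number $p>2$. Some pseudoconvex domain
$D\subset\C^n$ of finite volume has a boundary that is real analytic and
strongly pseudoconvex at every point, carries a smooth strictly
plurisubharmonic exhaustion, and has the following properties. The first
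coordinate $u$ does not vanish on $D$, and
\[
A^s(D)=\spn\{u^{-k}:k\in\Z_{\ge0},\ sk<pm\}\qquad(p\le s<\infty).
\]
This space has dimension $\lceil pm/s\rceil$; in particular $\dim A^p(D)=m$.
Also, $H^\infty(D)=\C$ and $\dim A^s(D)=\infty$ for $0<s\le2$. In addition,
$\dim A^s(D)<\infty$ for every $s>2$.
\end{theorem}

For the domains of \cite{BGN}, the space $A^s$ is still infinite-dimensional
when $s$ is slightly larger than $2$; see \cite[Remark 3.2]{BGN}. For ours the
change occurs exactly at $s=2$. Section~\ref{sec:projection} records what this
means for the Bergman projection.

Our contribution is the weight \eqref{eq:W} and the resulting vanishing
argument, Proposition~\ref{prop:vanishing}. The surrounding framework comes from
\cite{BGN}, which builds on Jucha's use of logarithmic singularities \cite{J}.
Specifically, we take from \cite{BGN} the use of clusters of singularities with
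total exponent zero, the estimate of Laurent coefficients on the annuli between
the clusters, the term $\log(1+|z|^2)$, the simple poles that make $A^2$
infinite-dimensional, the general form of the exhaustion, and the change of
coordinates. The last of these was modeled there on the rational shears of
Forstneri\v{c}--Wold \cite{FW}. Everything we need is proved below.

\section{The Hartogs Domains}\label{sec:hartogs}

Throughout, $n$, $m$ and $p$ are fixed, $d=n-1$, and $dA$ is planar area
measure. We write $f\asymp g$ if $f/g$ lies between two positive constants.

The fiber of our domain over $z$ will be a ball in $\C^d$ of volume
proportional to a weight $W(z)$. The coefficient $f_\nu$ is then integrated
against $W^t$, where $t=1$ for $\nu=0$ and $t>1$ otherwise. We choose numbers
$\varepsilon_j\to0$ and give $W$ two kinds of singularities:
\begin{itemize}
\item poles of order $2-\varepsilon_j$, at which $W$ is integrable, while $W^t$
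is not if $t>1$ and $j$ is large;
\item zeros of order $\varepsilon_j$, which for large $j$ are too weak to permit
a singularity of $f_\nu$.
\end{itemize}
With $\varepsilon_j=2/(j+1)$, one such pole is balanced by exactly $j$ such
zeros, and we place these at the vertices of a regular polygon around it.

The following standard estimate (compare \cite[Proposition 2.1]{BGN}) will be
used at the punctures, at the origin and at infinity.

\begin{lemma}\label{lem:laurent}
Let $1\le s<\infty$ and $\lambda\in\mathbb R$. Let
$f(z)=\sum_{k\in\Z}c_k(z-a)^k$ be holomorphic for $r_1<|z-a|<r_2$, where
$0\le r_1<r_2\le\infty$. Suppose that $E\subset(r_1,r_2)$ is open and
\[
\int_{\{|z-a|\in E\}}|f(z)|^s|z-a|^\lambda\,dA<\infty .
\]
Then $c_k=0$ whenever $\int_E r^{sk+\lambda+1}\,dr=\infty$. In particular, if
$E=(0,r_2)$, then $c_k=0$ whenever $sk+\lambda\le-2$.
\end{lemma}

\begin{proof}
Cauchy's formula and H\"older's inequality give
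\[
2\pi|c_k|^sr^{sk}\le\int_0^{2\pi}|f(a+re^{i\theta})|^s\,d\theta .
\]
Multiply by $r^{\lambda+1}$ and integrate over $E$.
\end{proof}

\subsection{The Defining Functions}
Put
\[
\varepsilon_j=\frac{2}{j+1},\qquad \zeta_j=\zeta_j(z)=8^jz-3,
\]
and let $N$ be the least positive integer with $\varepsilon_N\le p-2$. From now
on, $j$ runs over the integers $j\ge N$. The disk $B_j=\{|\zeta_j|<2\}$ has
center $b_j=3\cdot8^{-j}$ and contains the $j$-point set
$Z_j=\{z:\zeta_j^{\,j}=1\}$. Since
\begin{equation}\label{eq:disks}
B_j\subset\{8^{-j}<|z|<5\cdot8^{-j}\},
\end{equation}
the $B_j$ are disjoint subsets of the unit disk. The set
\[
K=\{0\}\cup\bigcup_j\bigl(\{b_j\}\cup Z_j\bigr)
\]
is compact and countable, so $X=\C\setminus K$ is open and connected. On $X$
define
\begin{align}
W(z)&=(1+|z|^2)^{-1-pm/2}\prod_j\bigl|1-\zeta_j^{-j}\bigr|^{\varepsilon_j},
\label{eq:W}\\
G(z)&=z^2+\sum_j\frac{1}{\zeta_j(\zeta_j^{\,j}-1)}.\label{eq:G}
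\end{align}
The function $G$ is needed only for the exhaustion and the change of
coordinates. The $j$th term of its series has modulus at most $2^{-j}$ outside
$B_j$. Hence $G$ is holomorphic on $X$, has a simple pole at each point of
$K\setminus\{0\}$, and satisfies $|G(z)-z^2|\le1$ for $|z|\ge1$.

\begin{lemma}\label{lem:weight}
The function $W$ is positive and real analytic on $X$, and:
\begin{enumerate}[\upshape(i)]
\item $(-\log W)_{z\bar z}>0$ on $X$;
\item $W\asymp(1+|z|)^{-2-pm}$ on $X\setminus\bigcup_jB_j$;
\item for each $j$, we have $W\asymp|z-b_j|^{\varepsilon_j-2}$ near $b_j$ and
$W\asymp|z-a|^{\varepsilon_j}$ near each $a\in Z_j$;
\item $\int_XW\,dA<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_j$ be the $j$th factor of the product. Since
$j\varepsilon_j=2-\varepsilon_j$,
\begin{equation}\label{eq:factor}
h_j=|\zeta_j^{\,j}-1|^{\varepsilon_j}\,|\zeta_j|^{\varepsilon_j-2}.
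\end{equation}
The function $\log h_j$ is harmonic on $X$. Outside $B_j$ we have
$|\zeta_j^{-j}|\le2^{-j}\le1/2$, and so $|\log h_j|\le2^{1-j}$. A compact subset
of $X$ meets only finitely many $B_j$, so $\sum_j\log h_j$ converges locally
uniformly to a harmonic function on $X$. Thus $W$ is positive and real
analytic, and
\[
(-\log W)_{z\bar z}=(1+pm/2)(1+|z|^2)^{-2}>0 .
\]
The same bound on $\log h_j$ gives (ii). It also shows that $W\asymp h_j$ on
$B_j\cap X$, with constants independent of $j$, so (iii) follows from
\eqref{eq:factor}. Finally,
$|\zeta_j^{\,j}-1|^{\varepsilon_j}\le(2^{j+1})^{\varepsilon_j}=4$ on $B_j$,
whence
\[
\int_{B_j}h_j\,dA
\le\frac{4}{64^{j}}\int_{|\zeta|<2}|\zeta|^{\varepsilon_j-2}\,dA(\zeta)
\le\frac{8\pi(j+1)}{64^{j}} .
\]
These bounds are summable, and together with (ii) they give (iv).
\end{proof}

\subsection{The Hartogs Domain}
On $X\times\C^d$ let $S(z,w)=\|w\|^{2d}/W(z)$, and set
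\[
\Omega=\{S<1\},\qquad \Gamma=\{S=1\}.
\]
Thus $\Gamma$ is the part of $\partial\Omega$ that lies over $X$.

\begin{proposition}\label{prop:geometry}
The set $\Omega$ is a pseudoconvex domain of finite volume with a smooth
strictly plurisubharmonic exhaustion. Its boundary is real analytic and
strongly pseudoconvex at each point of $\Gamma$.
\end{proposition}

\begin{proof}
The fibers are balls centered at $0$ and $X$ is connected, so $\Omega$ is
connected. Its volume is a constant multiple of $\int_XW\,dA<\infty$.

By Lemma~\ref{lem:weight}(i), $\log S$ is plurisubharmonic. Hence so is $S$, and
so is $(1-S)^{-1}$ on $\Omega$. The smooth function
\[
|z|^{-2}+\|w\|^2+|G(z)|^2+\frac1{1-S(z,w)}
\]
is therefore plurisubharmonic on $\Omega$, and strictly so because of its first
two terms. On a sublevel set, $1/z$ and $G(z)$ are bounded, which confines $z$
to a compact subset of $X$, and $S$ is at most a constant less than $1$. So this
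function is an exhaustion, and $\Omega$ is pseudoconvex.

Near $(z,w)\in\Gamma$ the function $\rho=\log S$ is real analytic, and its Levi
form on $(v,\xi)\in\C\times\C^d$ equals
\[
(-\log W)_{z\bar z}\,|v|^2
+(n-1)\,\frac{\|w\|^2\|\xi\|^2-|\langle\xi,w\rangle|^2}{\|w\|^4}.
\]
This is positive unless $(v,\xi)$ is a multiple of the vector $(0,w)$. On that
vector $\partial\rho$ takes the value $n-1\ne0$. Hence $\rho$ is a local
defining function whose Levi form is positive definite on the complex tangent
space.
\end{proof}

For $f\in\OO(X)$ write
\[
I_{s,t}(f)=\int_X|f|^s\,W^t\,dA .
\]
The next proposition is the main step.

\begin{proposition}\label{prop:vanishing}
Let $s>2$ and $t\ge1$, and let $f\in\OO(X)$ satisfy $I_{s,t}(f)<\infty$. Then
$f$ extends holomorphically across every $b_j$, across $Z_j$ whenever
$t\varepsilon_j\le s-2$, and across the origin. If $t>1$, then $f\equiv0$.
\end{proposition}

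\begin{proof}
By Lemma~\ref{lem:weight}(iii), we may apply Lemma~\ref{lem:laurent} on a small
punctured disk about $b_j$ with $\lambda=t(\varepsilon_j-2)<0$, and about each
point of $Z_j$ with $\lambda=t\varepsilon_j$. Whenever $\lambda\le s-2$, all
Laurent coefficients of index $k\le-1$ vanish. This gives the first two
extensions.

Since $\varepsilon_j\to0$, only finitely many nonzero punctures remain. Thus $f$
is holomorphic on $\{0<|z|<8^{1-J}\}$ for some $J\ge N$. Let
\[
E=\bigcup_{j\ge J}\bigl(5\cdot8^{-j},\,8\cdot8^{-j}\bigr).
\]
By \eqref{eq:disks} and Lemma~\ref{lem:weight}(ii), $W\asymp1$ on
$\{|z|\in E\}$, so Lemma~\ref{lem:laurent} applies with $a=0$ and $\lambda=0$.
For $k\le-1$,
\[
\int_Er^{sk+1}\,dr\ge\int_E\frac{dr}{r}=\sum_{j\ge J}\log\frac85=\infty .
\]
Hence $f$ is holomorphic at the origin.

If $t>1$, then $t(\varepsilon_j-2)\le-2$ for all large $j$. For these $j$,
Lemma~\ref{lem:laurent} with $a=b_j$ and $k=0$ gives $f(b_j)=0$. Since
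$b_j\to0$ and $X$ is connected, the identity theorem gives $f\equiv0$.
\end{proof}

It remains to treat $t=1$. For $0<s<\infty$, consider the linearly independent
family
\[
\mathcal F_s=\{z^k:k\in\Z_{\ge0},\ sk<pm\}\ \cup
\bigcup_{j:\ s<2+\varepsilon_j}\{(z-a)^{-1}:a\in Z_j\}.
\]

\begin{proposition}\label{prop:degree-zero}
Every $f\in\mathcal F_s$ satisfies $I_{s,1}(f)<\infty$. If $s>2$, then every
$f\in\OO(X)$ with $I_{s,1}(f)<\infty$ lies in $\spn\mathcal F_s$.
\end{proposition}

\begin{proof}
Since $W$ is integrable, we need to check $z^k$ only near infinity and
$(z-a)^{-1}$ only near $a$. There the integrands are comparable to
$|z|^{sk-2-pm}$ and $|z-a|^{\varepsilon_j-s}$, and both are integrable by the
definition of $\mathcal F_s$.

Now let $s>2$ and $I_{s,1}(f)<\infty$. By Proposition~\ref{prop:vanishing}, $f$
can be singular only at the finitely many points $a\in Z_j$ with
$s<2+\varepsilon_j$. At these it has at most simple poles, by
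Lemma~\ref{lem:laurent}, since $sk+\varepsilon_j<-2$ for $k\le-2$. After
subtracting an element of $\spn\mathcal F_s$, we may therefore assume that $f$
is entire. Lemma~\ref{lem:laurent}, with $a=0$, $E=(1,\infty)$ and
$\lambda=-2-pm$, then shows that the coefficient of $z^k$ vanishes whenever
$sk\ge pm$.
\end{proof}

\subsection{Proof of Theorem \ref{th:hartogs}}
\begin{proof}
Proposition~\ref{prop:geometry} contains the geometric assertions. Let
$2<s<\infty$ and $F\in A^s(\Omega)$. Taylor expansion on each fiber gives
$F(z,w)=\sum_\nu f_\nu(z)w^\nu$, where
$f_\nu=\partial_w^\nu F(\cdot,0)/\nu!\in\OO(X)$. The term $f_\nu(z)w^\nu$ is the
average of
\[
e^{-i\nu\cdot\theta}F(z,e^{i\theta_1}w_1,\dots,e^{i\theta_d}w_d)
\]
over $\theta\in[0,2\pi]^d$. These rotations preserve $\Omega$ and Lebesgue
measure, so $\|f_\nu w^\nu\|_s\le\|F\|_s$. Integrating over the fibers, which
have radius $W^{1/(2d)}$, we find
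\begin{equation}\label{eq:fiber}
\|f_\nu w^\nu\|_s^s=I_{s,t}(f_\nu)\int_{\|w\|<1}|w^\nu|^s\,dV(w),
\qquad t=1+\frac{s|\nu|}{2d}.
\end{equation}
Proposition~\ref{prop:vanishing} now gives $f_\nu=0$ for $\nu\ne0$, and
Proposition~\ref{prop:degree-zero} gives $F=f_0\in\spn\mathcal F_s$.

Conversely, the identity \eqref{eq:fiber} with $\nu=0$ holds for every $s>0$ and
every $f_0\in\OO(X)$. So $\mathcal F_s\subset A^s(\Omega)$ for all $s>0$, by
Proposition~\ref{prop:degree-zero}.

For $s\le2$ the family $\mathcal F_s$ is infinite, so $\dim A^s(\Omega)=\infty$.
For $s>2$ it is a finite basis of $A^s(\Omega)$. For $s\ge p$ we have
$2+\varepsilon_j\le s$ for all $j\ge N$, so $\mathcal F_s$ consists only of the
$\lceil pm/s\rceil$ monomials $z^k$ with $sk<pm$. Finally, since $\Omega$ has
finite volume, a bounded holomorphic function lies in $A^p(\Omega)$. It is thus
a polynomial in $z$ that is bounded on the unbounded set $X$, and so it is
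constant.
\end{proof}

\subsection{An Example}
\begin{example}
Take $n=2$, $p=3$ and $m=1$. Then $N=1$, and $\Omega$ is the subset of
$X\times\C$ on which
\[
|w|<(1+|z|^2)^{-5/4}\prod_{j=1}^\infty\bigl|1-(8^jz-3)^{-j}\bigr|^{1/(j+1)} .
\]
Here $A^s(\Omega)=\C$ for $s\ge3$. For $8/3\le s<3$, the functions $1$, $z$ and
$(z-\frac12)^{-1}$ form a basis of $A^s(\Omega)$.
\end{example}

\section{Strongly Pseudoconvex Domains}\label{sec:spc}

We now send the part of $\partial\Omega$ over $K$ to infinity, by an explicit
version of the map in \cite[Lemma 3.1]{BGN}. Let $Y=\{1/z:z\in X\}$ and, with
$G$ as in \eqref{eq:G}, define
\[
\Phi(z,w)=\bigl(1/z,\ z^2w_1+G(z),\ w_2,\dots,w_d\bigr),\qquad D=\Phi(\Omega).
\]
The map $\Phi$ is a biholomorphism of $X\times\C^d$ onto $Y\times\C^d$, and its
Jacobian determinant is $-z^{-2}\cdot z^2=-1$.

\begin{lemma}\label{lem:boundary}
We have $\partial D=\Phi(\Gamma)$.
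\end{lemma}

\begin{proof}
The boundary of $D$ relative to $Y\times\C^d$ is $\Phi(\Gamma)$, so it suffices
to show that $\overline D\subset Y\times\C^d$. If this fails, there is a
sequence of points $(z,w)\in\Omega$ along which $\Phi(z,w)$ converges in $\C^n$
while either $z\to\infty$ or $z\to a\in K\setminus\{0\}$.

In the first case $W(z)\to0$, so $w\to0$ and $z^2w_1+G(z)=z^2(1+o(1))$. In the
second case $W(z)=o(|z-a|^{-2})$ by Lemma~\ref{lem:weight}(iii), so
\[
|w_1|<W(z)^{1/(2d)}=o(|z-a|^{-1}),
\]
while $G$ has a pole at $a$. In both cases $z^2w_1+G(z)\to\infty$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:spc}}
\begin{proof}
The map $\Phi$ is biholomorphic on a neighborhood of $\Omega\cup\Gamma$. By
Lemma~\ref{lem:boundary} and Proposition~\ref{prop:geometry}, all of
$\partial D$ is therefore real analytic and strongly pseudoconvex. The
exhaustion of $\Omega$, composed with $\Phi^{-1}$, is a smooth strictly
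plurisubharmonic exhaustion of $D$.

Since $\Phi$ preserves Lebesgue measure, $D$ has finite volume, and
$F\mapsto F\circ\Phi$ is an isomorphism of $A^s(D)$ onto $A^s(\Omega)$ for every
$s>0$. It also maps $H^\infty(D)$ onto $H^\infty(\Omega)$. Finally,
$u\circ\Phi=1/z$, so $u$ has no zeros on $D$ and $u^{-k}$ corresponds to $z^k$.
The remaining assertions now follow from those proved for $\Omega$ in
Theorem~\ref{th:hartogs}.
\end{proof}

\section{An application to the Bergman projection}\label{sec:projection}

Let $P$ be the orthogonal projection of $L^2(D)$ onto $A^2(D)$. The argument of
\cite[Section 4]{BGN} rules out $L^s$ bounds for $P$ when $s\ge p$, and for the
conjugate exponents. On our domain the same argument reaches every $s\ne2$.
Such behavior was found earlier on Fock--Bargmann--Hartogs domains by
He--Tang--Tu \cite{HTT}.

\begin{corollary}
For the domain $D$ of Section~\ref{sec:spc}, there is $\eta\in C_c^\infty(D)$
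such that $P\eta\notin L^s(D)$ for all $2<s\le\infty$. For $1\le s\le\infty$,
the projection $P$ is bounded in the $L^s$ norm if and only if $s=2$.
\end{corollary}

\begin{proof}
For each integer $\ell\ge1$, the space $A^{2+1/\ell}(D)$ is a finite-dimensional
subspace of the infinite-dimensional space $A^2(D)$. Choose a nonzero
$g_\ell\in A^2(D)$ orthogonal to it. The zero sets of the $g_\ell$ have measure
zero, so some $a\in D$ lies in none of them. Let $\eta\ge0$ be a smooth function
of integral $1$, radial about $a$ and supported in a small ball about $a$. By
the mean value property,
\[
\langle g_\ell,P\eta\rangle=\langle g_\ell,\eta\rangle=g_\ell(a)\ne0 .
\]
So $P\eta$ belongs to no $A^{2+1/\ell}(D)$. As $D$ has finite volume, it belongs
to no $L^s(D)$ with $s>2$.

Suppose that $P$ is bounded in the $L^s$ norm for some $1\le s<2$, and let
$s'>2$ be the conjugate exponent. Then
\[
|\langle h,P\eta\rangle|=|\langle Ph,\eta\rangle|\le C\|h\|_s\|\eta\|_{s'}
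\qquad(h\in C_c^\infty(D)),
\]
so $P\eta\in L^{s'}(D)$, a contradiction.
\end{proof}

\end{document}
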